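\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\ZZ{\mathbb Z}\newcommand\PP{\mathbb P}\newcommand\FF{\mathbb F}
\renewcommand\AA{\mathbb A}
\newcommand\cB{\mathcal B}\newcommand\cE{\mathcal E}\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}\newcommand\cN{\mathcal N}\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}\newcommand\cU{\mathcal U}\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}\newcommand\cX{\mathcal X}\newcommand\cY{\mathcal Y}
\newcommand\cZ{\mathcal Z}
\newcommand\Mbar{\overline{\mathcal M}}\newcommand\Mt{\widetilde{\mathcal M}}
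\newcommand\Ht{\widetilde{\mathcal H}}\newcommand\Dt{\widetilde\Delta}
\newcommand\gm{\mathbb G_{\mathrm m}}\newcommand\GL{\mathrm{GL}}
\newcommand\ctop{c_{\mathrm{top}}}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Sym}{Sym}
\renewcommand\setminus{\smallsetminus}

\begin{document}

\title{A short computation of the (almost) integral Chow ring of $\Mt_3^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pernice computed the Chow ring with $\ZZ[1/6]$-coefficients of the stack of
$A_7$-stable curves of genus $3$, and deduced from it that of $\Mbar_3$. We give
a shorter proof of the first result, with every calculation done by hand. After
a change of generators, nine of the fifteen relations are monomials and the
other six are short products.
\end{abstract}

\maketitle

\section*{Introduction}

Mumford \cite{Mum} began the study of the rational Chow rings of moduli spaces
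of curves, and Faber \cite{Fab} determined that of $\Mbar_3$. The equivariant
theory of Edidin and Graham \cite{EG} allows one to ask the same questions with
integer coefficients. The answer is known for $\Mbar_2$ \cite{Lar,DV} and for
$\Mbar_{2,1}$ \cite{DPV}.

In genus $3$, Di Lorenzo, Fulghesu and Vistoli treated smooth plane quartics
\cite{DFV}, and Bishop recently treated $\mathcal M_3$ \cite{Bis}. Ascher and
Lee found the rational Chow rings of several compactified moduli stacks of
quartics \cite{AL}. Pernice obtained the Chow ring of $\Mbar_3$ with
$\ZZ[1/6]$-coefficients \cite{Per4} by excision from the larger stack $\Mt_3^7$
of $A_7$-stable curves, whose Chow ring is the subject of
\cite[Theorem 7.3]{Per3}. We know of no other proof of that theorem.

Our purpose is to give a simpler one. We keep Pernice's five strata, and the
gluing principle that he takes from \cite{DV,DPV}. In \cite{Per3} the relations
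of each stratum must be corrected successively along all the deeper strata. The
details of that calculation are omitted there, and its outcome includes a
polynomial with about ninety terms. Our main observation is that this step can
be removed. A factorization of the Chern class of a twist of the Hodge bundle
defines new generators $\ell,\alpha,\beta,\gamma$, of degrees $1,1,2,3$, for
which the nested ideals
\[
(\gamma)\subset(\beta,\gamma)\subset(\alpha,\beta,\gamma)
\subset(\ell,\alpha,\beta,\gamma)
\]
vanish on the four successive non-open strata. In these generators the
relations glue by inspection.

The geometry can be shortened too. The multiplication of differentials
describes both strata of curves without separating nodes, and gives the normal
bundle of the hyperelliptic locus. This replaces the twisted covers of
\cite{Per2}, a case analysis of canonical maps, and a computation with the
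divisor $\delta_0$. One identity between top Chern classes handles double lines
and double conics. The three boundary strata are treated together, without the
contraction theorem of \cite{Per1}.

Several ingredients are borrowed. The canonical rings and the multiplication
map in genus $3$ are familiar from the work of Mendes Lopes and Reid
\cite{ML,Rei}. The presentations by conics and quartics, and the loci excised
from them, are those of \cite{Per3}, which builds on \cite{EF,FV,DFV}. Our
change of generators was suggested by the behaviour of the Hodge bundle when
elliptic tails are contracted to cusps, for which see \cite{CGRVW}.

\subsection*{Outline of the paper}
Section~\ref{s:prelim} collects the tools and defines the new generators.
Sections~\ref{s:hyp} and~\ref{s:quartic} compute the Chow rings of the
hyperelliptic stratum and of the open stratum. Section~\ref{s:boundary} deals
with curves having separating nodes. Section~\ref{s:glue} contains the
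presentation (Theorem~\ref{t:main}) and recovers the formulation of
\cite{Per3} (Corollary~\ref{c:pernice}).

\section{Preliminaries and strategy}\label{s:prelim}

As in \cite{Per3}, the base field has characteristic different from $2,3,5,7$.
All Chow groups have coefficients in $\Lambda=\ZZ[1/6]$. We use excision,
homotopy invariance and the other standard properties from \cite{Ful,EG}
freely. Structure morphisms are denoted by $\pi$, and $\pi_*\cO(1)=E$ on
$\PP(E)$.

\subsection*{The stack and its boundary}
A \emph{curve} is a connected reduced projective curve over an algebraically
closed field $\Bbbk$ whose singularities are planar double points
$y^2=x^{n+1}$. A curve with distinct smooth markings $p_i$ is
\emph{$A$-stable} if $\omega(\sum p_i)$ is ample. In arithmetic genus $3$ one
always has $n\le7$, so $\Mt_3:=\Mt_3^7$ is the stack of all $A$-stable curves
of genus $3$. It is a smooth connected quotient stack of finite type
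\cite[Theorem 2.2]{Per1}. We also need two general facts on linear systems.

\begin{theorem}[{\cite[Theorems 1.1 and 3.3]{CFHR}}]\label{t:cfhr}
Let $D$ be a curve.
\begin{enumerate}
\item[(i)] A line bundle of degree at least $2p_a(B)+1$ on every subcurve
$B\subseteq D$ is very ample.
\item[(ii)] If $p_a(D)>0$ and $\deg\omega_D|_B\ge2p_a(B)$ for every proper
subcurve $B$, then $\omega_D$ is globally generated.
\end{enumerate}
\end{theorem}

Here subcurves may be disconnected, and $p_a(B)=1-\chi(\cO_B)$. By adjunction,
the inequalities in (ii) say exactly that $D$ has no separating node.

Cut a curve $C$ of $\Mt_3$ at its $k$ separating nodes. The pieces are
$A$-stable pointed curves without separating nodes. They form a tree, their
genera add up to $3$, and a piece of genus $0$ is a $\PP^1$ with at least three
markings. Hence $k\le3$, and $C$ consists of a \emph{core}
$(D,p_1,\dots,p_k)$ of genus $3-k$ with a \emph{tail} $(T_i,q_i)$ of genus $1$
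attached at each $p_i$. The residue theorem gives
\begin{equation}\label{e:hodge}
H^0(\omega_C)=H^0(\omega_D)\oplus\bigoplus_iH^0(\omega_{T_i}).
\end{equation}
By Theorem~\ref{t:cfhr}(ii), the separating nodes are therefore precisely the
singular points at which all sections of $\omega_C$ vanish. So they form a
closed subset of the universal curve. Nodes can be smoothed independently
\cite[\S1]{DM}. Thus the curves with a separating node form a normal crossings
divisor $\Dt_1$, with one branch for each such node. Let $\Dt_{1,1}$ and
$\Dt_{1,1,1}$ be the loci with at least two and three branches, and let
$\delta_1,\delta_{1,1},\delta_{1,1,1}$ be the three fundamental classes.

Let $\Ht_3$ be the closure of the locus of smooth hyperelliptic curves, and $H$
its class. (By \cite{Per2}, this agrees with the notation of \cite{Per3}.) The
sheaves $E=\pi_*\omega$ and $E_2=\pi_*\omega^{2}$ are vector bundles of ranks
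$3$ and $6$ whose formation commutes with base change. Put $\lambda_i=c_i(E)$,
and let
\[
\mu\colon\Sym^2E\longrightarrow E_2
\]
be the multiplication map.

\begin{lemma}\label{l:canonical}
A curve $C$ of $\Mt_3\setminus\Dt_1$ is of one of two kinds.
\begin{enumerate}
\item[(a)] The map $\mu$ is invertible, and the canonical map embeds $C$ as a
plane quartic.
\item[(b)] The map $\mu$ has rank $5$, its kernel defines a reduced conic $Z$,
and the canonical map $\phi\colon C\to Z$ is finite with
$\phi_*\cO_C\simeq\cO_Z\oplus\cO_Z(-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{t:cfhr}(ii) there is a basis $X_1,X_2,X_3$ of $H^0(\omega_C)$
such that $X_1,X_2$ have no common zero. They define a finite flat map
$C\to\PP^1$. Vector bundles on $\PP^1$ split, so
$R=\bigoplus_nH^0(\omega_C^n)$ is a free $\Bbbk[X_1,X_2]$-module. It is
Gorenstein by Serre duality, and its Hilbert function is $1,3,6,10,14,\dots$.
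Hence $R/(X_1,X_2)$ has Hilbert function $1,1,1,1$, and its socle is its part
of degree $3$. If $y\in R_2$ is non-zero in this quotient, it follows that
$1,X_3,y,X_3y$ is a basis of $R$ over $\Bbbk[X_1,X_2]$.

If we can take $y=X_3^2$, we are in case (a). Otherwise there is a quadratic
relation $q$ that is monic in $X_3$, and $R$ is free over
$\Bbbk[X_1,X_2,X_3]/(q)$ with basis $1,y$. Since $R$ is reduced, this is
case (b).
\end{proof}

\subsection*{Two tools for excision}

\begin{lemma}\label{l:envelope}
Let $\cY\to\cZ$ be a proper representable morphism of quotient stacks. If every
field-valued point of $\cZ$ lifts after an extension of degree at most $4$,
then $\CH(\cY)\to\CH(\cZ)$ is surjective.
\end{lemma}

\begin{proof}
Pass to the algebraic spaces that define these groups in \cite{EG}. Every
subvariety of the target is the image of a subvariety of the source under a map
of degree at most $4$, and this degree is a unit in $\Lambda$.
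\end{proof}

\begin{lemma}\label{l:squares}
Let $\cB$ be $B\GL_3$ or $B(\GL_3\times\gm)$, with universal bundle $E$ of rank
$3$. Let $N$ be a line bundle such that $\cV=\Sym^{2d}E\otimes N^{-1}$ has
non-zero top Chern class. Then removing the locus of squares from $\cV$ imposes
a single relation on $\CH(\cV)=\CH(\cB)$: the product of the Chern roots of
$\cV$ that correspond to non-square monomials.
\end{lemma}

\begin{proof}
Let $\cY$ be a quotient stack over $\cB$. The stack of square roots of $N$ over
$\cY$ is the complement of the zero section of a line bundle on
$\cY\times B\gm$. Its Chow group is $\CH(\cY)[t]/(c_1(N)-2t)=\CH(\cY)$. So we
may assume that $N$ has a square root, and put $\cW=\Sym^dE\otimes N^{-1/2}$.

The squaring map $s\colon\cW\to\cV$ is finite, and the points of its image lift
after an extension of degree at most $2$. By Lemma~\ref{l:envelope} and the
projection formula, the relations are generated by $s_*1$. Pushing forward the
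zero section gives $\ctop(\cW)\,s_*1=\ctop(\cV)$. The square monomials
contribute the factor $2^{\operatorname{rk}\cW}\ctop(\cW)$ to the right-hand
side, and we can cancel $\ctop(\cW)$ in the domain $\CH(\cB)$.
\end{proof}

\subsection*{Strategy}
We use the strata
\[
\cX_0=\Mt_3\setminus(\Ht_3\cup\Dt_1),\quad
\cX_1=\Ht_3\setminus\Dt_1,\quad
\cX_2=\Dt_1\setminus\Dt_{1,1},\quad
\cX_3=\Dt_{1,1}\setminus\Dt_{1,1,1},\quad
\cX_4=\Dt_{1,1,1}.
\]
The union $\cU_j=\cX_0\cup\dots\cup\cX_j$ is open, and $\cX_j$ is closed in it
with class $e_j$, where
$(e_0,\dots,e_4)=(1,H,\delta_1,\delta_{1,1},\delta_{1,1,1})$. Consider the
graded polynomial ring
\[
P=\Lambda[\lambda_1,\lambda_2,\lambda_3,H,\delta_1,\delta_{1,1},\delta_{1,1,1}].
\]
The strata will all be seen to be smooth. Let $I$ and $I_j$ be the kernels of
the maps from $P$ to $\CH(\Mt_3)$ and to $\CH(\cX_j)$. Put $F_j=(e_i:i>j)$, so
that $F_j\subset I_j$. We need the following form of the gluing lemma of
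\cite{DV,Per3}.

\begin{lemma}\label{l:glue}
Suppose that, for every $j$, the map $P\to\CH(\cX_j)$ is surjective and $e_j$
is not a zero divisor in $\CH(\cX_j)$. Then $\CH(\Mt_3)=P/I$ and
$I=\bigcap_jI_j$. Moreover, an ideal $I'\subset I$ equals $I$ as soon as
$e_jI_j\subset I'+F_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $i\colon\cX_j\to\cU_j$ be the inclusion. If $\zeta\in\CH(\Mt_3)$ vanishes
on $\cU_{j-1}$, then $\zeta|_{\cU_j}=i_*i^*p=e_jp$ for some $p\in P$.
Subtracting $e_jp$ and inducting on $j$ proves surjectivity. If $\zeta$ also
vanishes on $\cX_j$, then $e_jp\in I_j$, so $i^*p=0$ and $\zeta$ vanishes on
$\cU_j$. This proves $I=\bigcap I_j$.

Finally, take $q\in I\cap F_{j-1}$ and write $q\equiv e_jp$ modulo $F_j$. Then
$p\in I_j$, so $q\in I'+(I\cap F_j)$. As $F_{-1}=P$ and $F_4=0$, induction
gives $I=I'$.
\end{proof}

We now change generators. Let $x_1,x_2,x_3$ be the Chern roots of $E$. Put
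\[
\ell=\tfrac12(\lambda_1+\delta_1+H),\qquad \xi=\ell+H.
\]
Define $\alpha,\beta,\gamma\in P$, of degrees $1,2,3$, by requiring that
\begin{equation}\label{e:def}
\prod_{i=1}^3(1+\ell+x_i)=
\bigl((1+2\ell)(1+\alpha+\beta)+\gamma\bigr)
\bigl(1-\delta_1+\delta_{1,1}-\delta_{1,1,1}\bigr)
\end{equation}
hold in degrees at most $3$. Explicitly,
\begin{align*}
\alpha&=3\ell-H,\qquad\qquad
\beta=\lambda_2+\ell^2+\alpha\delta_1-\delta_{1,1},\\
\gamma&=\lambda_3+\ell\lambda_2+\ell^2\lambda_1+\ell^3-2\ell\beta
+(\beta+2\ell\alpha)\delta_1-(\alpha+2\ell)\delta_{1,1}+\delta_{1,1,1}.
\end{align*}
These formulas can be inverted, so
$P=\Lambda[\ell,\alpha,\beta,\gamma,\delta_1,\delta_{1,1},\delta_{1,1,1}]$,
with $H=3\ell-\alpha$ and $\xi=4\ell-\alpha$. Modulo $F_1$, equation
\eqref{e:def} reads
\begin{equation}\label{e:chi}
\chi(t):=\prod_i(t-x_i)
=(t-\ell)\bigl((t+\ell)^2-\alpha(t+\ell)+\beta\bigr)-\gamma.
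\end{equation}
In particular $\gamma=-\chi(\ell)$. If $x_3=\ell$, then $\alpha$ and $\beta$
are the sum and the product of $x_1+\ell$ and $x_2+\ell$. Set
\begin{gather*}
h=H\xi\ell\alpha,\qquad m_1=\ell(\xi\beta+23\gamma),\qquad
m_2=\gamma(\beta-3\ell^2),\qquad m_3=\gamma(7\gamma-3\ell^3),\\
m_4=\ell\beta w,\qquad\text{where}\quad
w=(\beta-3\ell^2)(9\beta-32\ell^2)(4\beta-15\ell^2).
\end{gather*}
The next three sections verify the hypotheses of Lemma~\ref{l:glue} and show
that
\begin{equation}\label{e:table}
\begin{aligned}
I_0&=F_0+(m_1,m_2,m_3,m_4),\\
I_1&=F_1+(\gamma,\ \xi\ell\alpha,\ m_1,\ m_4),\\
I_2&=F_2+(\gamma,\beta,h),\\
I_3&=F_3+(\gamma,\beta,\alpha),\\
I_4&=(\gamma,\beta,\alpha,\ell).
\end{aligned}
\end{equation}

\section{Chow ring of $\Ht_3\setminus\Dt_1$}\label{s:hyp}

Let $E$ and $L$ be the universal bundles on $\cB=B(\GL_3\times\gm)$, and put
$M=\det E\otimes L^{-1}$. Let $\cK\subset\Sym^2E\otimes M^{-1}$ be the open
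substack of forms $q$ of rank at least $2$, and let $Z\subset\PP(E)$ be the
universal conic over it. Consider the vector bundle
$\cF=\pi_*\cO_Z(4)\otimes L^{-2}$ on $\cK$, which has rank $9$.

\begin{proposition}\label{p:hypmodel}
The stack $\cX_1$ is the zero scheme of $\det\mu$ in $\Mt_3\setminus\Dt_1$. It
is isomorphic to the open substack of $\cF$ obtained by removing
\begin{enumerate}
\item[(1)] the zero section, and
\item[(2)] the pairs $(q,f)$ such that $Z$ consists of two lines and the
restriction of $f$ to one of them vanishes to order at least $2$ at the node.
\end{enumerate}
Under this isomorphism $E$ is the Hodge bundle and $c_1(L)=\ell$.
\end{proposition}

\begin{proof}
Take a family $C/S$ in $\Mt_3\setminus\Dt_1$ with $\det\mu=0$. By
Lemma~\ref{l:canonical}, locally some $5\times5$ minor of $\mu$ is invertible.
So $M=\ker\mu$ and $L=\operatorname{coker}\mu$ are line bundles whose formation
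commutes with base change. The canonical map factors through the conic bundle
$Z$ defined by $M$, and $\phi\colon C\to Z$ is finite and flat of degree $2$,
since this holds on fibres. The trace-zero part of $\phi_*\cO_C$ is $\cO_Z(-2)$
twisted by a line bundle from $S$. Twisting by $\cO(2)$ and pushing forward
identifies that bundle with $L$. Thus $C$ is a double cover $y^2=f$, where $f$
is a section of $\cO_Z(4)\otimes L^{-2}$. For any such cover, adjunction and
duality give
\[
\omega_{C/S}=\phi^*\cO(1)\otimes\det E\otimes M^{-1}\otimes L^{-1}.
\]
So the isomorphism $\phi^*\cO(1)\simeq\omega_{C/S}$ defining the canonical map
is the same thing as an isomorphism $M\simeq\det E\otimes L^{-1}$. We have
obtained an object of $\cF$.

Conversely, an object of $\cF$ defines a double cover with
$\omega=\phi^*\cO(1)$. This bundle is ample and globally generated, and
\[
\pi_*\cO=\cO_S,\qquad\pi_*\omega=E,\qquad\pi_*\omega^2=(\Sym^2E/M)\oplus L.
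\]
Hence the two constructions are mutually inverse wherever the cover is reduced
with only planar double points.

Over the smooth locus of $Z$, this condition means that $f$ vanishes
identically on no component. At a node $uv=0$, write $f=c+f_1(u)+f_2(v)$ with
$f_i(0)=0$. If $c\ne0$, the cover has two nodes there. If $c=0$, it is planar
only if some $f_i$, say $f_2$, has a simple zero. It is then the plane curve
$u(y^2-f_1(u))=0$, which has a double point exactly when $f_1$ also has a
simple zero. This gives the stated open substack.

The zero scheme of $\det\mu$ is therefore smooth and irreducible. Its smooth
curves are the hyperelliptic ones, so it equals $\cX_1$. On it we have
\[
H=c_1(E_2)-c_1(\Sym^2E)=c_1(L)-c_1(M)=2c_1(L)-\lambda_1,
\]
which says that $c_1(L)=\ell$.
\end{proof}

\begin{proposition}\label{p:hyp}
We have
$\CH(\cX_1)=\Lambda[\ell,\alpha,\beta,\gamma]/
(\gamma,\xi\ell\alpha,\xi\ell\beta,m_4)$,
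and $H$ is not a zero divisor in this ring.
\end{proposition}

\begin{proof}
Identify $\CH(\cB)$ with $P/F_1$ by $c_1(L)=\ell$, so that
$c_1(M)=\lambda_1-\ell$. By Lemma~\ref{l:squares}, removing the forms of rank
at most $1$ imposes the relation
\[
\prod_{i<j}(x_i+x_j-\lambda_1+\ell)=\chi(\ell)=-\gamma.
\]
So $\CH(\cK)=\Lambda[\ell,\alpha,\beta]$. The singular conics form a smooth
divisor in $\cK$. It is cut out by the discriminant, so its class is
$2\lambda_1-3c_1(M)=\xi$.

Let $\nu\colon\cK'\to\cK$ be the \'etale double cover of this divisor given by
ordering the two lines. An object of $\cK'$ is a bundle $E$ with a subbundle
$L_1\oplus L_2$; then $M=L_1\otimes L_2$ and $L=E/(L_1\oplus L_2)$. Hence
$\CH(\cK')=\Lambda[x_1,x_2,x_3]$ with $x_3=\ell$. Put $v_j=x_j+\ell$. By
\eqref{e:chi}, $\alpha=v_1+v_2$ and $\beta=v_1v_2$. Thus $\nu^*$ is injective,
and $\CH(\cK')$ has basis $1,v_2$ over $\CH(\cK)$.

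On the conic $X_1X_2=0$, the quartics have the basis $X_3^4$ and
$X_j^iX_3^{4-i}$, for $j=1,2$ and $1\le i\le4$. The corresponding Chern roots
of $\nu^*\cF$ are
\[
2\ell\qquad\text{and}\qquad iv_j-2(i-1)\ell.
\]
Locus (2) is the image of the subbundle on which the coefficients of $X_3^4$
and $X_1X_3^3$ vanish. This subbundle has class $2\ell v_1$. We have
$\nu_*1=2\xi$, and $\nu_*v_1=\nu_*v_2$ by symmetry. So, by
Lemma~\ref{l:envelope}, the relations imposed by (2) are generated by
\[
\nu_*(2\ell v_1)=2\xi\ell\alpha,\qquad\nu_*(2\ell v_1v_2)=4\xi\ell\beta.
\]
The zero section imposes the relation
\[
c_9(\cF)=2\ell\beta\prod_{i=2}^4
\bigl(i^2\beta-2i(i-1)\ell\alpha+4(i-1)^2\ell^2\bigr).
\]
Modulo $\xi\ell\beta$ we may put $\alpha=4\ell$ in the last three factors. They
become $i^2\beta-4(i^2-1)\ell^2$, so $c_9(\cF)\equiv32m_4$. This proves the
presentation.

The ring is thus $\Lambda[\ell,\alpha,\beta]/\ell J$, where
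$J=(\xi\alpha,\xi\beta,\beta w)$. Suppose that $Hp\in\ell J$. Then $p=\ell p'$
with $Hp'\in J$. Modulo $\xi$ we have $H=-\ell$, a prime element that does not
divide $\beta w$. Hence $p'\equiv\xi p''$ modulo $\beta w$ for some $p''$. Now
$H\xi p''\in J\subset(\alpha,\beta)$, and $H\xi\equiv12\ell^2$ modulo this
prime ideal. So $p''\in(\alpha,\beta)$, and $p\in\ell J$.
\end{proof}

Since $m_1\equiv\xi\ell\beta$ modulo $\gamma$, this gives the second line of
\eqref{e:table}.

\section{Chow ring of $\Mt_3\setminus(\Ht_3\cup\Dt_1)$}\label{s:quartic}

In this section we work in $P/F_0=\CH(B\GL_3)=\Lambda[\ell,\beta,\gamma]$,
where
\[
\lambda_1=2\ell,\qquad\alpha=3\ell,\qquad\xi=\ell,\qquad
\chi(t)=(t-\ell)(t^2-\ell t+\beta-2\ell^2)-\gamma.
\]
By Lemma~\ref{l:canonical}, a family in $\cX_0$ is a relative quartic in
$\PP(E)$, with equation in $\Sym^4E\otimes N^{-1}$ for some line bundle $N$. By
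adjunction, the isomorphism $\cO(1)\simeq\omega$ amounts to $N\simeq\det E$.
Thus $\cX_0$ is the open substack of $\cV=\Sym^4E\otimes\det E^{-1}$ formed by
the reduced quartics with only double points.

A quartic containing a double line has a point of multiplicity at least $3$. So
the complement of $\cX_0$ consists of the forms having such a point, together
with the squares.

\begin{lemma}\label{l:triple}
Removing the forms with a point of multiplicity at least $3$ imposes the ideal
of relations $(m_1,m_2,m_3)$.
\end{lemma}

\begin{proof}
On $\PP(E)$, taking second derivatives is a surjection of bundles
\[
\cV\longrightarrow\Sym^2E\otimes\cO(2)\otimes\det E^{-1}.
\]
Its kernel $\cT$ maps properly onto the locus in question. A non-empty fibre
over a field is a subscheme of $\PP^2$ cut out by conics. If it is finite, it
has degree at most $4$. If not, it meets a rational line, either in the whole
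line or in a scheme of degree at most $2$. So Lemma~\ref{l:envelope} applies.

The ring $\CH(\cT)=\CH(\PP(E))$ is free over $\CH(B\GL_3)$, and the pairing
$\pi_*(ab)$ on it is perfect. The ideal of relations is therefore generated by
the coordinates of $[\cT]$ in any basis. With $\tau=c_1(\cO(1))$, we have
\[
[\cT]=\prod_{i\le j}(x_i+x_j+2\tau-2\ell)=-8\,\chi(\ell-\tau)\,\chi(2\tau).
\]
Use the basis $1,s,g$, where $s=\tau-\ell$ and $g=s^2+\ell s+\beta-2\ell^2$.
The relation $\chi(\tau)=0$ becomes $sg=\gamma$, and gives
\[
-\chi(\ell-\tau)=\ell g+2\gamma,\qquad
\chi(2\tau)=8\ell s^2+(22\ell^2-6\beta)s+\ell\beta+7\gamma.
\]
Multiplying, and using $sg=\gamma$ and $s^2=g-\ell s-\beta+2\ell^2$, we get
\[
\tfrac18[\cT]=m_1\,g-12m_2\,s+(2m_3-20\ell m_2).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:quartic}
We have $\CH(\cX_0)=\Lambda[\ell,\beta,\gamma]/(m_1,m_2,m_3,m_4)$.
\end{proposition}

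\begin{proof}
By Lemma~\ref{l:squares}, removing the squares imposes the relation
\[
z=x_1x_2x_3\prod_{i\ne j}(2x_i-x_j).
\]
We show that $z\equiv m_4$ modulo $J=(m_1,m_2,m_3)$.

First work modulo $\gamma$, where we may take $x_3=\ell=x_1+x_2$. Then
$(2x_3-x_1)(2x_3-x_2)=\beta$, so $z=\ell\beta w'$ with
\[
w'=x_1x_2(2x_1-x_2)(2x_2-x_1)(2x_1-\ell)(2x_2-\ell)\in\Lambda[\ell,\beta].
\]
Both $w'$ and $w$ equal $36\beta^3$ modulo $\ell$. Hence $z-m_4$ lies in
$(\gamma,\ell^2\beta)=(\gamma,m_1)$.

In a multiple of $\gamma$, the relations $m_2$ and $m_3$ allow the
substitutions $\beta=3\ell^2$ and $\ell^3=7\gamma/3$. As $z-m_4$ has degree
$9$, we obtain
\[
z-m_4\equiv n\gamma^3\pmod J\qquad\text{for some }n\in\Lambda.
\]
The same substitutions turn $\ell^2\gamma m_1$ into $70\gamma^3$. It therefore
suffices to show that $5$ and $7$ divide $n$.

Evaluate at $(\ell,\beta,\gamma)=(1,3,-1)$ over $\FF_5$, and at $(0,0,1)$ over
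$\FF_7$. At both points $m_1,\dots,m_4$ vanish and $\gamma$ does not. At the
first point $\chi(0)=0$, so $z=0$. At the second $\chi(t)=t^3-1$ has the roots
$1,2,4$, so again $z=0$. Thus $n$ vanishes in $\FF_5$ and in $\FF_7$.
\end{proof}

\section{Description of the strata of $\Dt_1$}\label{s:boundary}

For $k=1,2,3$, let $\cN_k$ be the stack of cores, that is, of $A$-stable
$k$-pointed curves $D$ of genus $3-k$ without separating nodes. Write $E_D$ for
its Hodge bundle and $\psi_i=c_1(\omega_D|_{p_i})$. The stack $\cN_3$ is a
point.

Let $\cE$ be the stack of tails. A tail carries an ample line bundle of degree
$1$, so it is integral. The Weierstrass form then gives $\cE=[\AA^2/\gm]$, so
$\CH(\cE)=\Lambda[\epsilon]$, where $\epsilon$ is the class of the Hodge
bundle.

\begin{lemma}\label{l:N2}
We have $\CH(\cN_2)=\Lambda[\psi]$, where $\psi=\psi_1=\psi_2=c_1(E_D)$.
\end{lemma}

\begin{proof}
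By Theorem~\ref{t:cfhr}(ii), $\omega_D=\pi^*E_D$, so the three classes agree.
Take a family with a generator $\theta$ of $E_D$. There is a section $u$ of
$\cO(p_1+p_2)$ such that $u\theta$ has residues $-1$ and $1$ at $p_1$ and
$p_2$, and it is unique up to translation. As $p_1+p_2$ is ample, $u$ is a
finite flat map of degree $2$ to $\PP^1$.

So $D$ has an equation $v^2=f(u)$ with $f$ a quartic. We normalize $v$ by
$\theta=du/v$. The residue condition says that $v/u^2=1$ at $p_1$, so $f$ is
monic. A unique translation brings it to the form $u^4+a_2u^2+a_3u+a_4$.
Conversely, every such equation defines a core. Hence $\cN_2=[\AA^3/\gm]$,
where $\gm$ rescales $\theta$.
\end{proof}

\begin{lemma}\label{l:N1}
The stack $\cN_1$ is irreducible. With $\psi=\psi_1$ and $x=c_1(E_D)-\psi$, the
Chern roots of $E_D$ are $x$ and $\psi$, and
\[
\CH(\cN_1)=\Lambda[x,\psi]\big/\bigl((2\psi-x)(3\psi-x)\,\psi\,(x+\psi)\bigr).
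\]
\end{lemma}

\begin{proof}
We use the classical model of a pointed curve $(D,p)$ of genus $2$ as a quintic
on a quadric cone. Since $\omega_D$ is globally generated,
$E_D\to\omega_D|_p$ is surjective, which gives the Chern roots. Moreover
$H^1(\omega_D^2)=0$ on fibres, and $\pi_*\omega_D^2=\Sym^2E_D$ because the
canonical map is onto $\PP^1$.

Take a family with a basis $X_1,X_2$ of $E_D$ such that $X_1(p)=0$. Locally on
the base there is a section $y$ of $\omega_D^2(p)$ such that $y/X_2$ has
residue $1$ at $p$. It is unique up to adding a quadratic form in $X_1,X_2$.

The bundle $\omega_D^2(p)=\omega_D\otimes\omega_D(p)$ has degree $5$. On a
proper subcurve $B$, its two factors have degrees at least $2p_a(B)$ and $1$.
So it is very ample by Theorem~\ref{t:cfhr}(i). Let $\Sigma$ be the ruled
surface obtained by adding a section $\sigma$ at infinity to the total space of
$\cO_{\PP^1}(2)$. Then $(X_1,X_2,y)$ embeds $D$ in $\Sigma$, with degree $2$ on
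the rulings and $D\cap\sigma=p$. Its equation thus has the form
$X_1y^2+cy+g=0$, with $c$ a cubic and $g$ a quintic in $X_1,X_2$. A unique
choice of $y$ reduces this to
\begin{equation}\label{e:quintic}
X_1y^2+bX_2^3y+\sum_{i=0}^5a_iX_1^iX_2^{5-i}=0.
\end{equation}

Conversely, \eqref{e:quintic} defines a connected divisor of genus $2$ in
$\Sigma$, meeting $\sigma$ transversally at one point $p$. By adjunction
$\omega$ is the pullback of $\cO_{\PP^1}(1)$, and the residue condition fixes
this isomorphism. So $\omega$ is globally generated and $\omega(p)$ is ample.
Over $X_1=0$, the affine equation
\[
uy^2+by+a_0+a_1u+a_2u^2+\dots=0
\]
has a point of multiplicity at least $3$ exactly when $b=a_0=a_1=a_2=0$. In all
other cases the divisor is reduced with only double points, because the
discriminant of \eqref{e:quintic} in $y$ is then non-zero.

Hence $\cN_1$ is the quotient of $\AA^7\setminus\{b=a_0=a_1=a_2=0\}$ by a Borel
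subgroup of $\GL_2$. To compute the Chow ring we may replace this group by its
diagonal torus. Then $X_1,X_2,y$ have weights $x,\psi,\psi$. Comparing each
monomial with $X_1y^2$, we find that the hyperplanes defined by
$b,a_0,a_1,a_2$ have classes $2\psi-x$, $3\psi-x$, $2\psi$ and $x+\psi$.
\end{proof}

Ordering the separating nodes gives an $S_k$-torsor
$\cN_k\times\cE^k\to\cX_{k+1}$. Since $k!$ is invertible, pullback identifies
$\CH(\cX_{k+1})$ with the ring of invariants.

Let $\psi$ be the common value of the $\psi_i$, which is $0$ for $k=3$, and let
$\epsilon_i$ be the Hodge class of the $i$-th tail. The normal bundle of the
$i$-th branch of $\Dt_1$ is the tensor product of the tangent lines at $p_i$
and $q_i$. Its class is $u_i=-\psi-\epsilon_i$. We have
\begin{equation}\label{e:product}
\CH(\cN_k\times\cE^k)=\CH(\cN_k)[u_1,\dots,u_k].
\end{equation}
By the excess intersection formula, applied to the intersections of branches,
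$\delta_1,\delta_{1,1},\delta_{1,1,1}$ pull back to the elementary symmetric
functions of the $u_i$. The next lemma is the reason for our choice of $\ell$.

\begin{lemma}\label{l:ell}
On $\cN_k\times\cE^k$ we have $\ell=\psi$.
\end{lemma}

\begin{proof}
We first check that $\Ht_3$ misses $\Dt_{1,1,1}$. Otherwise this Cartier
divisor would contain a nodal curve $C$ of $\Dt_{1,1,1}$, since cuspidal tails
occur in codimension $2$. Write $C$ as the limit of a one-parameter family of
smooth hyperelliptic curves. The involution extends to $C$ because $\Mbar_3$ is
separated. It acts by $-1$ on \eqref{e:hodge}, so it preserves each tail. Hence
it fixes three points of the core $\PP^1$, and so the whole core. This is
impossible: in the smooth locus of the family, the fixed scheme of an
involution is smooth over the base, and here its generic fibre is finite.

By Proposition~\ref{p:hypmodel} and the irreducibility of $\Dt_1$, the divisor
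of $\det\mu$ on $\Mt_3$ is $\Ht_3+n\Dt_1$ for some integer $n$. So
$H+n\delta_1=c_1(E_2)-4\lambda_1$.

On $\cN_k\times\cE^k$, taking residues at the nodes gives a surjection
$E_2\to\cO^k$. Its kernel is the direct sum of $W=\pi_*\omega_D^2(\sum p_i)$
and the line bundles $\pi_*\omega_{T_i}^2(q_i)$, which have classes
$2\epsilon_i$. For $k=1$ we have $W/\Sym^2E_D=\omega_D|_p$. For $k=2$ the
bundle $W=E_D\otimes\pi_*\omega_D(p_1+p_2)$ has Chern roots $2\psi,\psi$. For
$k=3$ it is zero. In each case $c_1(W)=3c_1(E_D)+(2-k)\psi$. Since
$\lambda_1=c_1(E_D)+\sum\epsilon_i$ and $\delta_1=-k\psi-\sum\epsilon_i$, we
obtain
\[
H+n\delta_1=2\psi-\lambda_1+\delta_1.
\]
For $k=3$ we have $H=\psi=0$ and $\lambda_1=-\delta_1$, which forces $n=2$. The
displayed equation now says that $2\ell=2\psi$ for every $k$.
\end{proof}

\begin{proposition}\label{p:boundary}
For $j=2,3,4$ the map $P\to\CH(\cX_j)$ is surjective, its kernel is as in
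\eqref{e:table}, and $e_j$ is not a zero divisor in $\CH(\cX_j)$.
\end{proposition}

\begin{proof}
Let $k=j-1$. By Lemma~\ref{l:ell}, $\ell+\epsilon_i=-u_i$. So, by
\eqref{e:hodge}, the tails contribute the factor
\[
\prod_i(1-u_i)=1-\delta_1+\delta_{1,1}-\delta_{1,1,1}
\]
to the left-hand side of \eqref{e:def}. The core contributes
$(1+2\ell)(1+\ell+x)$ if $k=1$, and $1+2\ell$ if $k=2$ or $3$. Therefore
$\beta=\gamma=0$ in all three cases. Moreover $\alpha=\ell+x$ for $k=1$, while
$\alpha=0$ for $k=2$ and $\alpha=\ell=0$ for $k=3$. The four factors of the
relation in Lemma~\ref{l:N1} become $H,\xi,\ell,\alpha$.

In particular $\CH(\cN_k)$ is generated by the $S_k$-invariant classes $\ell$
and $\alpha$. Taking invariants in \eqref{e:product} gives
\[
\CH(\cX_2)=\bigl(\Lambda[\ell,\alpha]/(h)\bigr)[\delta_1],\quad
\CH(\cX_3)=\Lambda[\ell,\delta_1,\delta_{1,1}],\quad
\CH(\cX_4)=\Lambda[\delta_1,\delta_{1,1},\delta_{1,1,1}].
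\]
In each of these rings $e_j$ is a polynomial variable.
\end{proof}

\section{Gluing and the Chow ring of $\Mt_3$}\label{s:glue}

Recall that $\ell=(\lambda_1+\delta_1+H)/2$, that $\xi=\ell+H$, and that
$\alpha,\beta,\gamma$ are defined by \eqref{e:def}.

\begin{theorem}\label{t:main}
There is an isomorphism
\[
\CH(\Mt_3^7)\simeq
\ZZ[1/6][\lambda_1,\lambda_2,\lambda_3,H,\delta_1,\delta_{1,1},\delta_{1,1,1}]/I,
\]
where $I$ is generated by the fifteen elements
\begin{gather*}
H\gamma,\qquad\delta_1\beta,\quad\delta_1\gamma,\qquad
\delta_{1,1}\alpha,\quad\delta_{1,1}\beta,\quad\delta_{1,1}\gamma,\\
\delta_{1,1,1}\ell,\quad\delta_{1,1,1}\alpha,\quad
\delta_{1,1,1}\beta,\quad\delta_{1,1,1}\gamma,\\
H\xi\ell\alpha,\qquad\ell(\xi\beta+23\gamma),\qquad
\gamma(\beta-3\ell^2),\qquad\gamma(7\gamma-3\ell^3),\\
\ell\beta(\beta-3\ell^2)(9\beta-32\ell^2)(4\beta-15\ell^2).
\end{gather*}
\end{theorem}

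\begin{proof}
Propositions~\ref{p:hyp}, \ref{p:quartic} and~\ref{p:boundary} establish
\eqref{e:table} and the hypotheses of Lemma~\ref{l:glue}. We check that the
listed elements lie in every $I_i$.

Each of the first ten is a product $e_jg$, with $e_j\in I_i$ for $i<j$ and
$g\in I_i$ for $i\ge j$. The element $h$ lies in $I_2$, and it is a multiple of
$H\in I_0$, of $\xi\ell\alpha\in I_1$ and of $\alpha\in I_3\cap I_4$. The
elements $m_1,\dots,m_4$ lie in $I_0$ and in
$(\beta,\gamma)\subset I_2\cap I_3\cap I_4$. They also lie in $I_1$, because
$\gamma$ divides $m_2$ and $m_3$.

So the list generates an ideal $I'\subset I$. It contains $e_j$ times each
generator of $I_j/F_j$ displayed in \eqref{e:table}. By Lemma~\ref{l:glue},
$I'=I$.
\end{proof}

Pernice describes the generators of $I$ as liftings of relations from the
strata. For a homogeneous $g\in I_j$, call a \emph{lifting of $g$ from $\cX_j$}
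any homogeneous element of $I$ congruent to $e_jg$ modulo $F_j$. Liftings exist
by the proof above. We recover \cite[Theorem 7.3]{Per3}, including its claim of
redundancy, for every choice of them.

\begin{corollary}\label{c:pernice}
The ideal $I$ is generated by any choice of the following liftings, where
generators on $\cX_j$ are taken modulo $F_j$:
\begin{itemize}
\item $k_h$, of $\gamma$ from $\cX_1$;
\item $k_1(1),k_1(2)$, of two generators of $(\beta,\gamma)$ from $\cX_2$;
\item $k_{1,1}(1),k_{1,1}(2),k_{1,1}(3)$, of three generators of
$(\alpha,\beta,\gamma)$ from $\cX_3$;
\item $k_{1,1,1}(1),\dots,k_{1,1,1}(4)$, of four generators of
$(\ell,\alpha,\beta,\gamma)$ from $\cX_4$;
\item $m(1),m(2),m(3),r$, of four generators of $I_0$ from $\cX_0$;
\item $h(1)$, of $2\xi\ell\alpha$ from $\cX_1$.
\end{itemize}
In particular, the liftings $h(2),h(3)$ of $2\xi\ell\beta$ and $c_9(\cF)$ from
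$\cX_1$, and the lifting $d_1(1)$ of $2h$ from $\cX_2$, lie in the ideal
generated by the others.
\end{corollary}

\begin{proof}
Let $I'$ be the ideal generated by the listed elements, and let $P_+$ be the
ideal of elements of positive degree. The ideal $I'+P_+I$ also contains $Hm_1$,
$Hm_4$ and $\delta_1h$. So it equals $I$, by \eqref{e:table} and
Lemma~\ref{l:glue}. The graded Nakayama lemma gives $I'=I$.
\end{proof}

\begin{remark}
The relations of the strata in \cite{Per3} translate as follows. On $\cX_0$,
where $\lambda_1=2\ell$, $\lambda_2=\beta-\ell^2$ and
$\lambda_3=\gamma+\ell\beta-2\ell^3$, they are
\begin{gather*}
p_2=8m_1,\qquad p_1=-8(\ell m_1+12m_2),\\
p_0=8\bigl((\beta-2\ell^2)m_1-8\ell m_2+2m_3\bigr),\qquad z_2=-32z.
\end{gather*}
On $\cX_1$ they are $D_1=2\xi\ell\alpha$, $D_2=2\xi\ell\beta$ and
$c_9=c_9(\cF)$. On $\cX_2$ the relation is $f=2h$. The polynomials printed in
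\cite[Remark 7.4]{Per3} record one choice of liftings; for instance
$k_1(1)=\delta_1\beta$, $k_{1,1}(2)=2\delta_{1,1}\alpha$ and $h(1)=2h$ there.
We neither use nor re-derive the coefficients of the longer ones, since
Theorem~\ref{t:main} gives explicit generators of the same ideal $I$.
\end{remark}

\end{document}
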